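\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}\newcommand{\Cone}{\mathcal C_s}
\DeclareMathOperator{\sgn}{sgn}

\title[Minimality of a nonlocal Lawson cone]{A short proof of the minimality of a nonlocal Lawson cone in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49Q05. Secondary 49Q20, 53A10}
\keywords{Fractional perimeter, Lawson cones, nonlocal calibrations, Hardy inequalities}

\begin{document}

\begin{abstract}
Palatucci recently showed that the stationary Lawson cone in $\R^3\times\R^4$ is a minimizer of the fractional perimeter when the order $s$ is small. We give a simpler proof. We calibrate with the level sets of a quadratic form, whose curvature is explicit but has the wrong sign, and we cancel that curvature with an explicit flux. The net flux has an affine lower bound, so two elementary integrals settle the comparison on both sides of the cone.
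\end{abstract}
\maketitle

\section{Introduction}
This note gives a short proof of Palatucci's theorem \cite{Pal} that a singular cone in $\R^7$ minimizes the fractional perimeter of small order.

\medskip
The fractional perimeter and its minimizers were introduced by Caffarelli, Roquejoffre and Savin \cite{CRS}. As for the classical perimeter, their interior regularity is governed by the minimizing cones. Classically such cones are flat up to dimension seven \cite{Simons}, and the Simons cone in $\R^8$ is a singular minimizer \cite{BDGG}. Caffarelli and Valdinoci \cite{CV} showed that flatness up to dimension seven persists for $s$ near one. Flatness also holds in $\R^2$ for every $s$ \cite{SV}, and in $\R^3$ for small $s$ \cite{Tsiamis}. The Simons cone was shown to minimize the fractional perimeter by Novaga and Paolini \cite{NP} for $s$ near one, and then by del Pino and Wei \cite{DW} for all $s$.

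\medskip
Small orders behave differently in dimension seven. D\'avila, del Pino and Wei \cite[Theorems~3 and~4]{DDW} constructed stationary Lawson cones and found that those in $\R^7$ are stable for small $s$. Gui, Qian, Wei and Zhao \cite{GQWZ} have since shown that each is stable exactly up to a threshold order. They also announce minimality at the threshold, with proofs deferred to later work. For small $s$, minimality of the cone in $\R^3\times\R^4$ is the main result of \cite{Pal}.

To state it, write $x=(Y,Z)\in\R^3\times\R^4$. By \cite[Theorem~3]{DDW}, for each $s\in(0,1)$ there is exactly one $\alpha_s>0$ such that the set
\[
 \Cone=\{|Y|<\alpha_s|Z|\}
\]
satisfies $\operatorname{pv}\int(\one_{\Cone^c}-\one_{\Cone})(y)\,|x-y|^{-7-s}\,dy=0$ at every $x\in\partial\Cone\setminus\{0\}$. This fact, which defines the cone, is the only result that we import. For a ball $D$ and a measurable set $E$ put
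\[
 P_s(E;D)=\frac12\iint_{\R^{14}\setminus(D^c\times D^c)}
 \frac{|\one_E(x)-\one_E(y)|}{|x-y|^{7+s}}\,dx\,dy .
\]

\begin{theorem}[Palatucci]\label{th:main}
There is $s_*\in(0,1)$ with the following property. If $0<s<s_*$, $D\subset\R^7$ is a ball, and the measurable set $E$ coincides with $\Cone$ almost everywhere outside $D$, then
\[
 P_s(\Cone;D)\le P_s(E;D).
\]
The complement of $\Cone$ is minimizing in the same sense.
\end{theorem}

As in \cite{Pal}, the value of $s_*$ is not made explicit.

\subsection*{Idea of the proof}
Let $Q$ be the quadratic form with $\Cone=\{Q>0\}$. The proof in \cite{Pal} applies Cabr\'e's calibration \cite{Cabre} to the level sets of $|x|^2Q$. Their curvature is the explicit curvature of the levels of $Q$ corrected by a gain, and most of the work goes into estimating this gain. That takes a reflection inequality for products of Bessel functions, several kernel and moment bounds, separate arguments on four ranges of latitude, and a continuity lemma for renormalized curvatures.

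We use only the levels of $Q$, and we keep the nonnegative remainder of the calibration. The theorem then reduces to a Hardy-type inequality in each phase (Proposition~\ref{prop:hardy}). To prove it we need a flux $\Psi(x,y)$ with $0\le\Psi\le|x-y|^{-7-s}$, carried by the pairs with $|Q(y)|<|Q(x)|$, whose outflow minus inflow dominates the curvature.

A second foliation would force $\Psi$ to equal the full kernel on its support. This is what makes the gain hard to compute. We take instead a smaller flux that is easy to integrate. Let $u\in(0,1]$ be the latitude measured from the cone. A point sends flux to the points that are $1/r$ times farther from the origin and have latitude $qu$, where $r^{7/2}<q<r^2$. The flux is weighted by $1-qu$. Up to a positive factor, in the limit $s\to0$ each pair $(r,q)$ then contributes at least
\begin{equation}\label{eq:idea}
 (1-qu)-\frac{r^7}{q^2}(1-u)=(1-u)\Big(1-\frac{r^7}{q^2}\Big)+u(1-q)
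\end{equation}
to outflow minus inflow. This is nonnegative and affine in $u$. One pointwise bound for the kernel (Lemma~\ref{lem:capacity}) shows that the flux is admissible, and only the integrals of the two coefficients in \eqref{eq:idea} remain to be estimated.

Several ingredients are borrowed, and we reprove them in the form we need. From \cite{Pal} come the comparison with the quadratic levels, the ray formula for their curvature, the argument that locates the aperture, the pairing of reciprocal radii, and the substitution and quartic denominator in Lemma~\ref{lem:kernel}. Lemma~\ref{lem:curv} is a variant of \cite[Lemma~3.1]{Pal}. Calibrations by general antisymmetric kernels are due to Pagliari \cite{Pag}, and the way we pass from a flux to a Hardy inequality is in the spirit of Frank and Seiringer \cite{FS}. The exponent $7/2$ corresponds to the Hardy ground state on the cone in \cite{DDW}. The new ingredients are the flux and the bound that makes it admissible.

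\section{Reduction to an inequality in each phase}
Put $B=\alpha_s^2/(1+\alpha_s^2)$, $C=1-B$, and $M=\operatorname{diag}(-CI_3,BI_4)$. With the latitude $v(x)=|Y|^2/|x|^2$,
\[
 Q(x)=Mx\cdot x=|x|^2(B-v(x)).
\]
The two phases are $\Omega_-=\{v<B\}=\Cone$ and $\Omega_+=\{v>B\}$.

Let $\omega=\mathcal H^6(\Sph^6)$, let $\eta$ be uniform on $\Sph^6$, and let $\E$ denote expectation. Write $a=v(\eta)$, $\eta_1=\sqrt a\,U$ and $\eta_4=\sqrt{1-a}\,V$. Then $a,U,V$ are independent. The variable $a$ has density
\[
 w(a)=\tfrac{15}4\sqrt a\,(1-a)\qquad(0<a<1),
\]
$U$ is uniform on $(-1,1)$, and $V$ has density $\frac2\pi\sqrt{1-V^2}$ there.

\subsection*{The calibration and its remainder}
For $x\ne0$ define
\[
 H_\epsilon(x)=\frac1\omega\int_{|y-x|>\epsilon}\frac{\sgn(Q(x)-Q(y))}{|x-y|^{7+s}}\,dy .
\]
We have $Q(x\pm\rho\eta)-Q(x)=\pm2\rho\,Mx\cdot\eta+\rho^2Q(\eta)$. These two numbers have opposite signs for $\rho<\rho_*=2|Mx\cdot\eta|/|Q(\eta)|$, and both have the sign of $Q(\eta)$ for $\rho>\rho_*$. Hence $H_\epsilon(x)=-s^{-1}\E[\sgn Q(\eta)\max(\epsilon,\rho_*)^{-s}]$. Since $\E|\eta_1|^{-s}<\infty$, the functions $H_\epsilon$ are bounded by a multiple of $|x|^{-s}$ uniformly in $\epsilon$. As $\epsilon\to0$ they converge to
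\begin{equation}\label{eq:ray}
 H(x)=-\frac{(2|Mx|)^{-s}}s\,\E\big[f_s(a)\,|n\cdot\eta|^{-s}\big],
 \qquad n=\frac{Mx}{|Mx|},\quad f_s(a)=\sgn(B-a)|B-a|^s .
\end{equation}
The definition of $\alpha_s$ says that $H(x)=0$ when $v(x)=B$.

Let $E$ be as in Theorem~\ref{th:main}, and let $R=\{(x,y)\in E^c\times E:Q(x)>Q(y)\}$. For almost every pair,
\[
 |\one_E(x)-\one_E(y)|=\sgn(Q(x)-Q(y))\,(\one_E(x)-\one_E(y))+2\cdot\one_R(x,y)+2\cdot\one_R(y,x).
\]
For $E=\Cone$ the set $R$ is empty. Subtract the identity for $\Cone$ from the identity for $E$, integrate against $\frac12|x-y|^{-7-s}\one_{\{|x-y|>\epsilon\}}$, and use the antisymmetry of the sign. Letting $\epsilon\to0$, by monotone and dominated convergence, we obtain the following equality in $[0,\infty]$:
\begin{equation}\label{eq:identity}
 P_s(E;D)=P_s(\Cone;D)+\omega\int_D(\one_E-\one_{\Cone})H\,dx+2\iint_R\frac{dx\,dy}{|x-y|^{7+s}} .
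\end{equation}
The next proposition says that the last term controls the middle one.

\begin{proposition}\label{prop:hardy}
For all sufficiently small $s$, each phase $\Omega=\Omega_\pm$, and every bounded measurable $F\subset\Omega$,
\[
 \omega\int_F|H|\,dx\le2\int_F\int_{\Omega\setminus F}\frac{\one_{\{|Q(y)|<|Q(x)|\}}}{|x-y|^{7+s}}\,dy\,dx .
\]
\end{proposition}

\subsection*{The aperture}
Take $v(x)=B$ in \eqref{eq:ray} and let $s\to0$. The law of $n\cdot\eta$ does not depend on $n$, so $\E\big||n\cdot\eta|^{-s}-1\big|\to0$. Also $|f_s|\le1$, and $\E|f_s(a)-\sgn(B-a)|\to0$ uniformly in $B$. Therefore
\[
 \E\sgn(B-a)=B^{3/2}(5-3B)-1\longrightarrow0 .
\]
The function $B^3(5-3B)^2$ increases on $(0,1)$. It is below $0.997$ at $0.413$ and above $1.002$ at $0.414$. From now on $s\le1/4$ is so small that
\begin{equation}\label{eq:B}
 0.413\le B\le0.414 .
\end{equation}

\subsection*{Notation in a phase}
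Set $\beta=B$ in $\Omega_-$ and $\beta=C$ in $\Omega_+$. In either phase put
\[
 \kappa=\frac\beta{1-\beta},\qquad u=\frac{|v-B|}\beta\in(0,1],\qquad m(u)=\frac{w(v)}{w(B)} .
\]
Then $|Q(x)|=\beta|x|^2u(x)$. The function $m$ is concave, because $w$ is, and $m(0)=1$. The table records $m$ and the range of $\kappa$ given by \eqref{eq:B}. It also defines a function $c$ and a constant $\gamma$ for later use.
\[
\begin{array}{c|c|c|c|c}
 &m(u)&\kappa&c(u)&\gamma\\ \hline
 \Omega_-&\sqrt{1-u}\,(1+\kappa u)&[0.70,\,0.71]&1+3u/8&1/25\\
 \Omega_+&(1-u)\sqrt{1+\kappa u}&[1.41,\,1.422]&(1+u/2)^{-1}&1
\end{array}
\]
Throughout, $o(1)$ denotes a quantity that tends to zero with $s$, uniformly in all other variables.

\section{Curvature of the quadratic levels}
\begin{lemma}\label{lem:curv}
In each phase, $|H(x)|\le\frac25\,w(B)\,\beta u\,\big(c(u)+o(1)\big)\,|x|^{-s}$.
\end{lemma}
\begin{proof}
By homogeneity we may take $|x|=1$.

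\emph{Differentiation in the normal.}
Put $\ell_s(t)=(1-|t|^{-s})/s$ and $\ell_0(t)=\log|t|$, and let
\[
 L_s(\phi)=\E\big[f_s(a)\,\ell_s(\eta_1\sin\phi+\eta_4\cos\phi)\big].
\]
The vector $n$ makes with the $Z$-space the angle $\phi(v)\in[0,\pi/2]$ given by $\tan\phi(v)=\frac CB\sqrt{v/(1-v)}$. Since $H$ vanishes at $v=B$, formula \eqref{eq:ray} becomes
\begin{equation}\label{eq:HL}
 H(x)=(2|Mx|)^{-s}\big[L_s(\phi(v))-L_s(\phi(B))\big].
\end{equation}
On the argument of $\ell_s$, the derivative $\partial_\phi$ acts as the rotation field $\eta_1\partial_4-\eta_4\partial_1$. This field maps $a$ to $-2\eta_1\eta_4$. Integration by parts on the sphere gives
\begin{equation}\label{eq:Lprime}
 L_s'(\phi)=-2\int_0^1s|B-a|^{s-1}J(s,a,\phi)\,da,
\end{equation}
where
\[
 J(s,a,\phi)=w(a)\sqrt{a(1-a)}\;\E\big[UV\ell_s(U\sqrt a\sin\phi+V\sqrt{1-a}\cos\phi)\big].
\]
To justify this, note that for fixed $a$ the argument of $\ell_s$ lies in $[-1,1]$ and has density at most $(a(1-a))^{-1/2}$. So the identity, integrated in $\phi$, passes from smooth functions to $f_s\in W^{1,1}(0,1)$ and $\ell_s\in L^1(-1,1)$. The family $\ell_s$ is continuous in $L^2(-1,1)$ for $0\le s\le1/4$, so the same density bound shows that $J$ is continuous on $[0,\frac14]\times[0,1]\times[0,\frac\pi2]$.

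The measure $s|B-a|^{s-1}da$ has total mass $B^s+C^s\to2$ and concentrates at $B$. Thus $L_s'(\phi)=-4J(0,B,\phi)+o(1)$. Since $\E[UV]=0$,
\[
 J(0,B,\phi(v))=w(B)\sqrt{BC}\,G(\mu),\qquad
 G(\mu)=\E\big[UV\log|\mu U+V|\big],\qquad \mu^2=\frac{Cv}{B(1-v)} .
\]
Put $\tau=(1-u)/(1+\kappa u)$, which equals $\mu^2$ in $\Omega_-$ and $\mu^{-2}$ in $\Omega_+$. In both phases
\[
 \phi'(v)=\frac{BC}{2|Mx|^2\sqrt{v(1-v)}},\qquad
 |Mx|^2=BC(1+(\kappa-1)u),\qquad v(1-v)=BC\,\tau(1+\kappa u)^2 .
\]
Moreover $|\phi(v)-\phi(B)|\le\text{const}\cdot u$, because $\phi$ is bounded and is smooth near $B$. Integrating $L_s'$ in \eqref{eq:HL}, we find
\begin{equation}\label{eq:Hint}
 |H(x)|\le\tfrac25w(B)\beta\Big(\int_0^uj(\tilde u)\,d\tilde u+o(1)\,u\Big),
 \qquad j(u)=\frac{5|G(\mu)|/\sqrt\tau}{(1+\kappa u)(1+(\kappa-1)u)} .
\end{equation}

\emph{The function $G$.}
Write $V=\cos\theta$. Then $V$ times its law is $(\cos\theta-\cos3\theta)\,d\theta/(2\pi)$ on $(0,\pi)$. The expansion $\log|\cos\psi-\cos\theta|=-\log2-2\sum_{i\ge1}i^{-1}\cos i\psi\cos i\theta$ gives
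\[
 \Phi(t):=\E\big[V\log|t+V|\big]=t-\tfrac23t^3\qquad(|t|\le1).
\]
The function $\Phi$ is odd and continuous on $\R$. So $G(\mu)=\mu^{-2}\int_0^\mu t\Phi(t)\,dt$ is $C^1$ for $\mu>0$, and
\begin{equation}\label{eq:Gsmall}
 G(\mu)=\mu(5-2\mu^2)/15\qquad(\mu\le1).
\end{equation}
For $\mu\ge1$ we average in $U$ first. For $|t|<1$,
\[
 \E\big[U\log|U+t|\big]=\tfrac12\big(t+(1-t^2)\operatorname{artanh}t\big)=t-\sum_{i\ge1}\frac{t^{2i+1}}{4i^2-1}.
\]
Hence, for $0<\tau\le1$,
\[
 g(\tau):=\tau^{-1/2}G(\tau^{-1/2})=\frac14-\sum_{i\ge1}\frac{\E V^{2i+2}}{4i^2-1}\,\tau^i ,
\]
which is decreasing and concave. Since $G$ is $C^1$, \eqref{eq:Gsmall} gives $g(1)=1/5$ and $g'(1)=-1/15$. Therefore
\begin{equation}\label{eq:Glarge}
 0<g(\tau)\le(4-\tau)/15\qquad(0<\tau\le1).
\end{equation}

\emph{The two sides.}
In $\Omega_-$, \eqref{eq:Gsmall} and $0.70\le\kappa\le0.71$ give
\[
 j(u)=\frac{1+(5\kappa+2)u/3}{(1+\kappa u)^2(1+(\kappa-1)u)}
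 \le\frac{1+1.85u}{1+1.1u-0.08u^2}\le1+\frac{3u}4 .
\]
In $\Omega_+$, \eqref{eq:Glarge} and $1.41\le\kappa\le1.422$ give
\[
 j(u)\le\frac{1+(4\kappa+1)u/3}{(1+\kappa u)^2(1+(\kappa-1)u)}
 \le\frac{1+2.23u}{1+3.23u+3u^2+0.8u^3}\le\frac1{(1+u/2)^2} .
\]
In both cases $\int_0^uj\le u\,c(u)$, and \eqref{eq:Hint} proves the lemma.
\end{proof}

\section{Two estimates for the angular kernel}
For $0<r<1$ and $v,a\in[0,1]$ let
\[
 K^s_r(v,a)=\E\Big(1+r^2-2r\big[\sqrt{va}\,U+\sqrt{(1-v)(1-a)}\,V\big]\Big)^{-(7+s)/2}.
\]
If $|x|=r$, $|y|=1$, and the latitudes of $x,y$ are $v,a$, this is the mean of $|x-y|^{-7-s}$ over the $O(3)\times O(4)$ orbit of either point. Since $|x-y|\le2$, we have $K_r^s\ge2^{-s}K_r^0$. We use the abbreviations
\[
 t=r^2,\qquad h=\frac{4t}{(1+t)^2}\in(0,1),\qquad
 k(r)=\frac{1+3h/50}{(1-t)^2(1+t)^{3/2}} .
\]

\begin{lemma}\label{lem:kernel}
With $N=1-h(1-2v)(1-2a)+16t^2(v-a)^2/(1-t^2)^2$, one has $N>0$ and
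\[
 K^0_r(v,a)\ge\frac{1-h/25}{(1-t)^2(1+t)^{3/2}\,N\sqrt{1-hva}} .
\]
\end{lemma}
\begin{proof}
For $0\le\lambda<1$, the substitution $V\mapsto(V+\lambda)/(1+\lambda V)$ multiplies the density of $V$ by $(1-\lambda^2)^{3/2}(1+\lambda V)^{-3}$. It turns $1-\lambda V$ into $(1-\lambda^2)/(1+\lambda V)$. Thus
\[
 \E(1-\lambda V)^{-7/2}=\frac{\E\sqrt{1+\lambda V}}{(1-\lambda^2)^2}\ge\frac{1-\lambda^2/25}{(1-\lambda^2)^2}.
\]
The inequality holds because $\E\sqrt{1+\lambda V}-1$ is a power series in $\lambda^2$ with negative coefficients, and $\E\sqrt{1+V}=32\sqrt2/(15\pi)>24/25$.

Put $b_1=2r\sqrt{va}$, $b_2=2r\sqrt{(1-v)(1-a)}$ and $X=1+t-b_1U$. From $b_1+b_2\le2r<1+t$ we get $\lambda:=b_2/X\le2r/(1+t)=\sqrt h$. Averaging in $V$ therefore gives
\[
 K^0_r(v,a)\ge(1-h/25)\,\E\big[X^{-1/2}\varpi(X)\big],\qquad \varpi(X)=\frac X{(X^2-b_2^2)^2}.
\]
The variable $X$ is uniform, and a direct integration yields
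\[
 \E\varpi(X)=\frac{1+t}{((1+t-b_1)^2-b_2^2)((1+t+b_1)^2-b_2^2)}=\frac{1+t}{(1-t^2)^2N}.
\]
Since $X^3\varpi(X)$ is nonincreasing in $X$, Chebyshev's integral inequality with the weight $X^{-3}$ shows that
\[
 \frac{\E[X\varpi(X)]}{\E\varpi(X)}\le\frac{\E X^{-2}}{\E X^{-3}}=\frac{(1+t)^2-b_1^2}{1+t}=(1+t)(1-hva).
\]
Jensen's inequality for $X^{-1/2}$, with the weight $\varpi$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:capacity}
Let $v$ and $a$ be latitudes in the same phase, with normalized values $u$ and $u'=qu$, where $r^{7/2}\le q\le r^2$. Then
\[
 m(u')\,K^0_r(v,a)\ge k(r)\,\frac{1-u'}{1+\gamma u}.
\]
\end{lemma}
\begin{proof}
We have $(1-h/25)/(1-h/10)\ge1+3h/50$. By Lemma~\ref{lem:kernel} it is therefore enough to prove
\begin{equation}\label{eq:goal}
 \Gamma:=\frac{N\sqrt{1-hva}}{1-h/10}\le(1+\gamma u)\,\frac{m(u')}{1-u'} .
\end{equation}
Put $z=v-B$, $z'=a-B=qz$ and $p=1-2B$. Then $N=N_1+N_2$, where
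\[
 N_1=1-hp^2+2hp(z+z'),\qquad
 N_2=\Big(\frac{16t^2(1-q)^2}{q(1-t^2)^2}-4h\Big)zz' .
\]
The fraction in $N_2$ is largest at $q=t^{7/4}$. By Jensen's inequality on $[t,1]$ we have $(1-t^{7/4})/(1-t)\le\frac74\big(\frac{1+t}2\big)^{3/4}$. So the fraction is at most $\frac{49}4h^{1/4}\le\frac{49}{16}(3+h)$, and
\begin{equation}\label{eq:N2}
 N_2\le\tfrac{147}{16}(1-h/10)\,zz' .
\end{equation}
Next we claim that
\begin{equation}\label{eq:N1}
 N_1\sqrt{1-hva}\le1-h/10+\tfrac16(z+z')_+ .
\end{equation}
This is clear if $N_1\le1-h/10$. Otherwise $N_1\ge9/10$, and $va\ge B^2+B(z+z')$ gives
\[
 N_1\sqrt{1-hva}\le N_1-\tfrac9{20}hva\le1-h\big(p^2+\tfrac9{20}B^2\big)+h\big(2p-\tfrac9{20}B\big)(z+z').
\]
By \eqref{eq:B}, $p^2+\frac9{20}B^2>\frac1{10}$ and $0<2p-\frac9{20}B<\frac16$. This proves \eqref{eq:N1}.

\emph{The side $v<B$.}
Here $z+z'<0$ and $zz'=B^2uu'$, so \eqref{eq:N2} and \eqref{eq:N1} give $\Gamma\le1+1.58uu'$. On the other hand,
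\[
 \frac{m(u')}{1-u'}\ge(1+0.7u')\big(1+\tfrac12u'+\tfrac38u'^2\big)\ge1+1.2u'+0.725u'^2 .
\]
For fixed $u'$, the difference $(1+u/25)(1+1.2u'+0.725u'^2)-(1+1.58uu')$ is affine in $u$, and it is nonnegative at $u=0$. At $u=1$ it equals $0.04-0.332u'+0.754u'^2$, which has negative discriminant. This proves \eqref{eq:goal}.

\emph{The side $v>B$.}
Now $z+z'\le2Cu$ and $zz'=C^2uu'$, so
\[
 \Gamma\le1+\tfrac14u+\tfrac{147}{16}C^2uu'\sqrt{1-hva}.
\]
Since $q\le t$, we have $h\ge4q/(1+q)^2$. Also $va=(B+Cu)(B+Cqu)\ge BCu(1+\sqrt q)^2\ge BCu(1+q)^2$. Thus $hva\ge4BCu'$, and so $\sqrt{u'(1-hva)}\le1/(4\sqrt{BC})$. It follows that
\[
 \tfrac{147}{16}C^2u'\sqrt{1-hva}\le\tfrac{147}{64}C\sqrt\kappa\,\sqrt{u'}\le\sqrt{3u'}\le u'+\tfrac34 .
\]
Hence $\Gamma\le1+u+uu'\le(1+u)(1+u'/2)\le(1+u)\sqrt{1+\kappa u'}$, which is \eqref{eq:goal}.
\end{proof}

\section{The flux on the two sides of the cone}
Fix a phase $\Omega$ and put
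\[
 \Lambda(u)=\max\{m(u),1+\gamma u\},\qquad
 \sigma(u)=\frac{m(u)}{\Lambda(u)}=\min\Big\{1,\frac{m(u)}{1+\gamma u}\Big\}.
\]
For $0<\lambda\le1$ the set $\{\sigma\ge\lambda\}=\{m\ge\lambda(1+\gamma u)\}$ is an interval containing $0$, by the concavity of $m$. So $\sigma$ is nonincreasing. We extend it by zero for $u>1$.

For $0<r_0\le1$ define the measure $d\nu=k(r)\,dq\,dr/r$ on $\{0<r<r_0,\ r^{7/2}<q<r^2\}$. It is finite if $r_0<1$. Appendix~\ref{app} verifies the two elementary facts that we still need. First, for $r_0=1$,
\begin{equation}\label{eq:integrals}
 5\int\Big(1-\frac{r^7}{q^2}\Big)d\nu>1.034,\qquad 5\int(1-q)\,d\nu>1.434 .
\end{equation}
Second, in both phases,
\begin{equation}\label{eq:compare}
 \Lambda(u)\le2,\qquad \Lambda(u)\,c(u)\le1.03+0.4u\qquad(0\le u\le1).
\end{equation}
The integrands in \eqref{eq:integrals} are nonnegative. We may therefore fix $r_0<1$, independent of $s$, for which \eqref{eq:integrals} still holds.

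\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
For $x,y\in\Omega$ write $r=|x|/|y|$, $u=u(x)$ and $u'=u(y)$. If $r<r_0$ and $r^{7/2}u<u'<r^2u$, set
\[
 \Psi(x,y)=\frac{1}{|x-y|^{7+s}}\cdot\frac{2^{-s}k(r)\,(1-u')}{\Lambda(u)\,m(u')\,K_r^s(v(x),v(y))} .
\]
Set $\Psi(x,y)=0$ otherwise. The condition $u'<r^2u$ means that $|Q(y)|<|Q(x)|$. By Lemma~\ref{lem:capacity} the second factor is at most one. Hence
\begin{equation}\label{eq:admissible}
 0\le\Psi(x,y)\le|x-y|^{-7-s}\one_{\{|Q(y)|<|Q(x)|\}} .
\end{equation}

We compute the outflow and the inflow at a point with $|x|=1$ and $u=u(x)<1$. Use polar coordinates for $y$ and average over its orbit first, so that $K_r^s$ cancels. On the unit sphere the latitude measure in $\Omega$ is $\omega\,w(B)\beta\,m(u')\,du'$. Put $S=2^{-s}\omega\,w(B)\beta u$. For the outflow take $|y|=1/r$ and $u(y)=qu$. This gives
\[
 \int_\Omega\Psi(x,y)\,dy=\frac S{\Lambda(u)}\int r^s(1-qu)\,d\nu .
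\]
For the inflow take $|y|=r$ and $u(y)=u/q$. Since $\sigma(u/q)\le\sigma(u)$,
\[
 \int_\Omega\Psi(y,x)\,dy=\frac{S(1-u)}{m(u)}\int\frac{r^7}{q^2}\,\sigma(u/q)\,d\nu
 \le\frac S{\Lambda(u)}\int\frac{r^7}{q^2}(1-u)\,d\nu .
\]
Both flows are bounded on the unit sphere and homogeneous of degree $-s$, so they are integrable on $F$.

Since $\nu$ is a fixed finite measure, $\int(1-r^s)\,d\nu=o(1)$. By \eqref{eq:idea}, \eqref{eq:integrals} and \eqref{eq:compare}, for almost every $x\in\Omega$,
\begin{align*}
 2\int_\Omega\big(\Psi(x,y)-\Psi(y,x)\big)\,dy
 &\ge\tfrac25\,\omega\,w(B)\beta u\,\frac{1.034+0.4u-o(1)}{\Lambda(u)}\,|x|^{-s}\\
 &\ge\tfrac25\,\omega\,w(B)\beta u\,\big(c(u)+0.002-o(1)\big)\,|x|^{-s}.
\end{align*}
By Lemma~\ref{lem:curv}, the right-hand side is at least $\omega|H(x)|$ once $s$ is small. Integrate over $x\in F$. The pairs in $F\times F$ cancel, and the inflow from $\Omega\setminus F$ is nonnegative. Therefore
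\[
 \omega\int_F|H|\,dx\le2\int_F\int_{\Omega\setminus F}\Psi(x,y)\,dy\,dx ,
\]
and \eqref{eq:admissible} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After changing $E$ on a null set, the sets $F_-=\Omega_-\setminus E$ and $F_+=\Omega_+\cap E$ lie in $D$. The set $R$ in \eqref{eq:identity} contains the pairs $(x,y)$ with $x\in F_-$, $y\in\Omega_-\setminus F_-$ and $|Q(y)|<|Q(x)|$. It also contains the pairs $(y,x)$ with $x\in F_+$, $y\in\Omega_+\setminus F_+$ and $|Q(y)|<|Q(x)|$. These two families are disjoint. By Proposition~\ref{prop:hardy}, the last term in \eqref{eq:identity} is at least $\omega\int_{F_-\cup F_+}|H|$, which bounds the absolute value of the middle term. Thus $P_s(E;D)\ge P_s(\Cone;D)$. The statement for the complement follows from $P_s(E^c;D)=P_s(E;D)$.
\end{proof}

\appendix
\section{Elementary estimates in one variable}\label{app}

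\subsection*{Proof of \eqref{eq:integrals}}
Let $A=(1-t^{3/4})/(1-t)$. Integration over $t^{7/4}<q<t$ gives
\[
 \int\Big(1-\frac{r^7}{q^2}\Big)dq=t(1-t)^2A^2,\qquad
 \int(1-q)\,dq=t(1-t)^2\Big(A+\frac{tA^2}2\Big).
\]
Put $\theta=(1+t)/2$. Jensen's inequality on $[t,1]$ gives $A\ge\frac34\theta^{-1/4}$. Also $\theta^{1/4}\ge(5+t)/6$, because the left side is concave and the inequality holds at $t=0$ and $t=1$. Consequently
\[
 A^2\ge\tfrac9{16}\theta^{-1/2},\qquad
 A+\tfrac12tA^2\ge\tfrac34\theta^{-1/2}\big(\theta^{1/4}+\tfrac38t\big)\ge\tfrac1{32}\theta^{-1/2}(20+13t).
\]
We have $dr/r=dt/(2t)$ and
\[
 \int_0^1\frac{1+3h/50}{(1+t)^2}\,dt=\frac{13}{25},\qquad
 \int_0^1\frac{t(1+3h/50)}{(1+t)^2}\,dt=\log2-\frac{49}{100}>\frac15 .
\]
Hence
\[
 5\int\Big(1-\frac{r^7}{q^2}\Big)d\nu\ge5\cdot\frac{9\sqrt2}{32}\cdot\frac{13}{25}>1.034,\qquad
 5\int(1-q)\,d\nu\ge5\cdot\frac{\sqrt2}{64}\cdot13>1.436 .
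\]

\subsection*{Proof of \eqref{eq:compare}}
In $\Omega_-$,
\[
 m(u)\le\big(1-\tfrac12u-\tfrac18u^2\big)(1+0.71u)\le1+0.21u-0.48u^2\le1.023 .
\]
So $\Lambda c$ is at most the convex function $\max\{1.023,\,1+u/25\}(1+3u/8)$. Its values at $u=0$ and $u=1$ are $1.023$ and $1.43$, and it therefore lies below $1.03+0.4u$.

In $\Omega_+$ we have $m(u)\le1+u$, so $\Lambda(u)=1+u$. The claim follows from
\[
 (1.03+0.4u)(1+u/2)-(1+u)=0.03-0.085u+0.2u^2>0,
\]
where the quadratic has negative discriminant. The bound $\Lambda\le2$ is clear in both phases.

\section*{AI methodology}
This note was written by an AI system, starting from \cite{Pal}. No step relies on a computer calculation. All decimals are exact rational numbers, and the inequalities between them can be checked by hand.

\begin{thebibliography}{99}
\bibitem{BDGG} E.~Bombieri, E.~De Giorgi, E.~Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.
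\bibitem{Cabre} X.~Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. \textbf{199} (2020), 1979--1995.
\bibitem{CRS} L.~Caffarelli, J.-M.~Roquejoffre, O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.
\bibitem{CV} L.~Caffarelli, E.~Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. \textbf{248} (2013), 843--871.
\bibitem{DDW} J.~D\'avila, M.~del Pino, J.~Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. \textbf{109} (2018), 111--175.
\bibitem{DW} M.~del Pino, J.~Wei, \emph{Minimality of the Simons cone and entire minimal graphs for the fractional perimeter}, arXiv:2612.00928.
\bibitem{FS} R.~L.~Frank, R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.
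\bibitem{GQWZ} C.~Gui, Z.~Qian, J.~Wei, M.~Zhao, \emph{Stability and exponent transitions for nonlocal Lawson cones}, arXiv:2612.03721.
\bibitem{NP} M.~Novaga, E.~Paolini, \emph{Fractional minimality of the Simons cone for $s$ close to $1$}, arXiv:2611.32338.
\bibitem{Pag} V.~Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. \textbf{199} (2020), 1685--1696.
\bibitem{Pal} G.~Palatucci, \emph{A singular Lawson cone minimizing the fractional perimeter in dimension seven}, arXiv:2611.33496.
\bibitem{SV} O.~Savin, E.~Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension $2$}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.
\bibitem{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.
\bibitem{Tsiamis} R.~Tsiamis, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero}, arXiv:2608.21340.
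\end{thebibliography}

\end{document}
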